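\documentclass[11pt]{amsart}
\usepackage{enumerate}
\usepackage{amssymb, amsmath}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\F{{\mathbb F}}
\def\Q{{\mathbb Q}}
\def\SL{{\rm SL}}
\def\GL{{\rm GL}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\title[Quartic Thue equations failing the Hasse principle]{A short proof that a positive proportion of quartic Thue equations fail the integral Hasse principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Akhtari proved that, for each integer $h\neq 0$, a positive proportion of the classes of maximal integral binary quartic forms, ordered by their invariants $I$ and $J$, represent $h$ everywhere locally but not over $\Z$. We give a short proof that uses no Diophantine approximation. The required forms are found in a single box of definite forms, where $h$ is too small to be a value.
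\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Fix an integer $h\neq 0$. This paper concerns quartic \emph{Thue equations}
\begin{equation}\label{thue}
F(x,y)=h
\end{equation}
that have no integer solution although no local condition forbids one. Here
$$
F(x,y)=a_0x^4+a_1x^3y+a_2x^2y^2+a_3xy^3+a_4y^4\in\Z[x,y].
$$

For a matrix $A=\bigl(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\bigr)$, put $F^A(x,y)=F(ax+by,cx+dy)$. The \emph{class} of $F$ is the set of forms $F^A$ with $A\in\GL_2(\Z)$. The form $F$ is \emph{maximal} if it cannot be written as $G^A$ with $G$ an integral form and $A$ an integer matrix satisfying $|\det A|>1$. The two \emph{invariants}
\begin{align*}
I&=a_2^2-3a_1a_3+12a_0a_4,\\
J&=2a_2^3-9a_1a_2a_3+27a_1^2a_4-72a_0a_2a_4+27a_0a_3^2
\end{align*}
are unchanged by real substitutions of determinant $\pm1$. So are the discriminant $D=(4I^3-J^2)/27$ and the Bhargava--Shankar \emph{height} \cite{BS}
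$$
\mathcal H(F)=\max\left\{|I|^3,\ J^2/4\right\}.
$$
As usual, only forms with $D\neq0$ are counted. Our purpose is to give a simple proof of the following theorem of Akhtari \cite[Theorem 1.1]{Ak}.

\begin{thm}\label{main}
Fix a nonzero integer $h$, and order the $\GL_2(\Z)$-classes of maximal integral binary quartic forms $F$ by the height $\mathcal H$. For a positive proportion of these classes, the equation $F(x,y)=h$
\begin{enumerate}[{\rm (i)}]
\item is soluble in $\R^2$ and in $\Z_p^2$ for every prime $p$; and
\item is insoluble in $\Z^2$.
\end{enumerate}
\end{thm}

To be precise, let $N(X)$ be the number of all classes with $D\neq0$ and $\mathcal H<X$. Let $N_h(X)$ be the number of those that are irreducible, are maximal, and satisfy (i) and (ii). We will show that
\begin{equation}\label{goal}
\liminf_{X\to\infty}\frac{N_h(X)}{N(X)}>0.
\end{equation}
Restricting the denominator to maximal forms, or to irreducible ones, can only increase this ratio.

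The proof in \cite{Ak} follows a method of Akhtari and Bhargava \cite{AB}, who treated cubic forms ordered by discriminant and forms of any degree at least $3$ ordered by their coefficients. A reduction of Bombieri and Schmidt \cite{BoS} turns one equation $F(x,y)=hp_1p_2p_3$ into $64$ auxiliary equations with right-hand side $h$. A theorem from Diophantine approximation \cite{Ak15} allows at most $52$ primitive solutions in total, so some auxiliary equations have none. The resulting classes are counted using the asymptotic formulas, uniformity estimate and stabilizer estimate of \cite{BS}. Later work keeps this plan. Bengoechea \cite{Be} uses a bound of Gy\H{o}ry to treat several values of $h$ at once. Faye \cite{Fa}, ordering forms by their coefficients, replaces \cite{Ak15} by a count of small solutions together with the quantitative subspace theorem. For that ordering and for even degree, \cite{AB} also points out a route through Bhargava's work on hyperelliptic curves \cite{Bh}.

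We need none of these tools. A definite form may miss an integer simply because its nonzero values are too large. This is classical for quadratic forms, an example being $2x^2+xy+3y^2=1$. Our observation is that the same obstruction already gives Theorem \ref{main}. We write down a box of $T^5$ definite quartic forms, of height $O(T^6)$, whose nonzero values on $\Z^2$ are all at least $T$. Each class meets the box a bounded number of times, and there are only $O(T^5)$ classes of such height altogether. It then suffices to show that a positive proportion of the box is irreducible, maximal and locally soluble. Apart from Hensel's lemma and Minkowski's theorem in the plane, the only arithmetic result we quote in the proof is Weil's bound for character sums, which takes the place of the Hasse--Weil bound in \cite{Ak}. The method of \cite{Ak} also produces indefinite forms. Theorem \ref{main} places no condition on the signature, and our argument does not produce them.

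Section \ref{boxsec} introduces the box, and Section \ref{heightsec} bounds $N(X)$. Section \ref{localsec} gives congruence conditions that ensure maximality and local solubility. In Section \ref{proofsec} we count the forms in the box that satisfy these conditions.

\section{A Box of Definite Forms}\label{boxsec}

For a positive integer $T$, let $\mathcal B(T)$ be the set of integral quartic forms with
$$
5T<a_0,a_4\le 6T,\qquad T<a_1,a_2,a_3\le 2T.
$$

\begin{lemma}\label{box}
Let $F\in\mathcal B(T)$.
\begin{enumerate}[{\rm (a)}]
\item If $0<h<T$, then \eqref{thue} is soluble in $\R^2$ but not in $\Z^2$.
\item The class of $F$ contains at most $81$ members of $\mathcal B(T)$.
\item We have $\mathcal H(F)<(21T)^6$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $m=\max(|x|,|y|)$. The two outer terms of $F(x,y)$ add up to at least $5Tm^4$, the middle term is nonnegative, and each of the other two has absolute value at most $2Tm^4$. Hence
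\begin{equation}\label{lower}
F(x,y)\ge T\max(|x|,|y|)^4.
\end{equation}
Together with $F((h/a_0)^{1/4},0)=h$, this gives (a).

Suppose that $A\in\GL_2(\Z)$ and $F^A\in\mathcal B(T)$. The values of $F$ at the columns of $A$ are the outer coefficients of $F^A$, so they are at most $6T$. By \eqref{lower}, all four entries of $A$ lie in $\{-1,0,1\}$. This gives (b).

Finally, the formulas for the invariants give $|I|\le436T^2$ and $|J|\le5256T^3$, and (c) follows.
\end{proof}

\section{Classes of Bounded Height}\label{heightsec}

\begin{prop}\label{upper}
We have $N(X)=O(X^{5/6})$.
\end{prop}

For irreducible forms, which are the ones counted in \cite{Ak}, this follows from the asymptotic formula of Bhargava and Shankar \cite[Theorem 1.6]{BS}. An upper bound is much easier than an asymptotic formula, and we include a direct proof that covers reducible forms too. It is a crude version of the reduction and averaging in \cite[Section 2]{BS}. Throughout this section $Y=X^{1/6}$, and implied constants are absolute.

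\begin{lemma}\label{real}
If $D\ne0$ and $\mathcal H(F)<Y^6$, then $F=G^B$ for some $B\in\SL_2(\R)$ and some real form $G$ whose coefficients are less than $Y$ in absolute value.
\end{lemma}

\begin{proof}
The form $F$ is a product of two real quadratic forms whose span contains a definite form. This is clear if $F$ has a non-real root. Otherwise, move two adjacent roots to $0$ and $\infty$ by a real substitution. Then $F$ becomes a multiple of $xy\cdot(x-\alpha y)(x-\beta y)$ with $\alpha\beta>0$, and the span contains $x^2+\alpha\beta y^2$.

By the spectral theorem, the two factors can be diagonalized simultaneously. Thus $F=G^B$ with $B\in\SL_2(\R)$ and $G=ux^4+vx^2y^2+wy^4$. Since $D\neq0$ we have $uw\neq0$, and a diagonal substitution of determinant $1$ makes $|u|=|w|$. Now
$$
I=v^2+12uw,\qquad J=8v^3-6Iv.
$$
As $|I|<Y^2$ and $|J|<2Y^3$, the second equation forces $|v|<Y$. The first then gives $|u|=|w|<Y$.
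\end{proof}

\begin{proof}[Proof of Proposition \ref{upper}]
Take a class counted by $N(X)$, and write one of its forms as $F=G^B$, as in Lemma \ref{real}. By Minkowski's theorem, a shortest nonzero vector of the lattice $B\Z^2$ has length $r<\sqrt2$. Changing $F$ within its class, we may take this vector to be the first column of $B$. Then $B=\rho\bigl(\begin{smallmatrix}r&rs\\0&1/r\end{smallmatrix}\bigr)$ for a rotation $\rho$ and a real number $s$. The coefficients $g_i$ of $G^\rho$ are $O(Y)$, and
\begin{equation}\label{reduced}
F(x,y)=\sum_{i=0}^4 g_i\,r^{4-2i}(x+sy)^{4-i}y^i.
\end{equation}

Choose $K\in\{1,2,4,8,\dots\}$ with $K/2<r^{-2}\le K$. Consider the $K$ forms $F(x+ky,y)$ with $k\in\Z$ and $0\le s+k<K$. They lie in our class, and they are distinct because the polynomial $F(x,1)$ is not constant. Expanding \eqref{reduced} with $s+k$ in place of $s$, we see that their coefficients satisfy
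\begin{equation}\label{skew}
|a_j|\le CYK^{j-2}\qquad(0\le j\le4)
\end{equation}
for an absolute constant $C$. Since $D\ne0$, the integers $a_0$ and $a_1$ are not both zero, so $K\le CY$. The bounds in \eqref{skew} for $j\geq1$ are therefore at least $1$, and \eqref{skew} has $O\bigl((YK^{-2}+1)Y^4K^2\bigr)$ integer solutions. Each class that leads to this value of $K$ accounts for at least $K$ of them. Summing over the powers of two $K\le CY$, we obtain
\[
N(X)\ll\sum_K\left(\frac{Y^5}{K}+Y^4K\right)\ll Y^5.\qedhere
\]
\end{proof}

\section{Local Conditions}\label{localsec}

We use essentially the local conditions of \cite{AB} and \cite[Section 5]{Ak}, and prove what we need about them. Call a prime $p$ \emph{bad} for $F$ if
$$
F(x,y)\equiv c\,M(x,y)^2\pmod p
$$
for some $c\in\F_p$, possibly zero, and some quadratic form $M$ over $\F_p$.

We need Weil's bound in the following form \cite[Theorem 5.41]{LN}. Let $\chi$ be a character of $\F_p^\times$ of order $e>1$, extended by $\chi(0)=0$. If $f\in\F_p[t]$ is not a constant multiple of an $e$-th power, then
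\begin{equation}\label{weil}
\Bigl|\sum_{t\in\F_p}\chi(f(t))\Bigr|\le(\deg f-1)\sqrt p.
\end{equation}

\begin{lemma}\label{local}
Let $F$ be an integral binary quartic form.
\begin{enumerate}[{\rm (a)}]
\item If $F$ has no bad prime, then $F$ is maximal.
\item If $F\equiv x^3y\pmod p$, then \eqref{thue} is soluble in $\Z_p^2$.
\item If $p>100$, $p\nmid h$, and $p$ is not bad for $F$, then \eqref{thue} is soluble in $\Z_p^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $F=G^A$ with $G$ and $A$ integral and $p\mid\det A$. Modulo $p$, the two linear forms substituted into $G$ are multiples of a single linear form $L$. So $F\equiv cL^4$ for some $c$, and $p$ is bad.

(b) We have $F(1,y)-h\equiv y-h\pmod p$, and Hensel's lemma applies.

(c) The polynomial $f(t)=h^{-1}F(t,1)\in\F_p[t]$ is not a constant multiple of a square. In particular it is nonzero, so it has at most four roots. There are at most three nontrivial characters with $\chi^4=1$, and \eqref{weil} applies to each. Hence
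$$
\sum_{t:\,f(t)\ne0}\ \sum_{\chi^4=1}\chi(f(t))\ge p-4-9\sqrt p>0.
$$
The inner sum vanishes unless $f(t)$ is a fourth power. So there is an integer $t$ for which $F(t,1)/h$ is a nonzero fourth power modulo $p$. By Hensel's lemma, $F(t,1)=hz^4$ for some $z\in\Z_p^\times$, and then $F(t/z,1/z)=h$.
\end{proof}

\section{Proof of the Theorem}\label{proofsec}

Replacing $(F,h)$ by $(-F,-h)$, we may assume that $h>0$. Choose a prime $q>100$ not dividing $h$. Let $\mathcal P$ be the set of primes that are less than $100$ or divide $h$, and put $W=q\prod_{p\in\mathcal P}p$. By the Chinese remainder theorem, there is an integral quartic form $F_0$ that is irreducible modulo $q$ and congruent to $x^3y$ modulo every $p\in\mathcal P$. For a positive integer $n$, put $T=Wn$ and
$$
\mathcal S_n=\{F\in\mathcal B(T):F\equiv F_0\ (\mathrm{mod}\ W)\}.
$$
Each coefficient runs through $n$ consecutive terms of an arithmetic progression with difference $W$, so $\mathcal S_n$ has $n^5$ members. All of them are irreducible over $\Q$, and none has a bad prime dividing $W$.

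The next lemma deals with the other primes. It is an explicit instance of Ekedahl's sieve \cite{Ek}, which Poonen and Stoll \cite{PS} applied to local solubility.

\begin{lemma}\label{sieve}
For all large $n$, at least $n^5/2$ forms in $\mathcal S_n$ have no bad prime.
\end{lemma}

\begin{proof}
First let $p\le2T$ and $p\nmid W$, so that $p>100$. There are at most $1+(p-1)(p^2+p+1)=p^3$ forms $cM^2$ over $\F_p$. Each is the reduction of at most $(n/p+1)^5\le16(n^5/p^5+1)$ members of $\mathcal S_n$. The number of members with a bad prime $p\le 2T$ is therefore at most
$$
16\sum_{100<p\le2T}\left(\frac{n^5}{p^2}+p^3\right)\le\frac{16}{100}\,n^5+256\,T^4.
$$

Now let $p>2T$ be bad for $F\in\mathcal S_n$. If $M=ux^2+vxy+wy^2$, then
$$
(a_0,a_1,a_2,a_3,a_4)\equiv c\,(u^2,\ 2uv,\ v^2+2uw,\ 2vw,\ w^2)\pmod p,
$$
and substitution shows that
\begin{equation}\label{two}
R:=a_1^3-4a_0a_1a_2+8a_0^2a_3\equiv0,\qquad a_1^2a_4\equiv a_0a_3^2\pmod p.
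\end{equation}
Fix $a_0,a_1,a_2,a_3$, which can be done in $n^4$ ways. The inequalities defining $\mathcal B(T)$ give $0<R\le584T^3$. Since $T\geq q>100$, we have $R<(2T)^4$, so the first congruence in \eqref{two} leaves at most three choices for $p$. For each of them $0<a_1<p$, so the second congruence determines $a_4$ modulo $p$. As $a_4$ lies in an interval of length $T<p$, it determines $a_4$ itself. Thus at most $3n^4$ members have a bad prime $p>2T$.

In all, at most $\frac{16}{100}n^5+(256W^4+3)n^4$ forms in $\mathcal S_n$ have a bad prime.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X$ be large, and take $n=\lfloor X^{1/6}/(21W)\rfloor$, so that $T=Wn>h$. Suppose that $F\in\mathcal S_n$ has no bad prime. Then $F$ is irreducible, and it is maximal by Lemma \ref{local}(a). It represents $h$ over $\Z_p$ for $p\in\mathcal P$ by Lemma \ref{local}(b), and for all other $p$ by Lemma \ref{local}(c). By Lemma \ref{box}, it represents $h$ over $\R$ but not over $\Z$, and its height is less than $X$.

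There are at least $n^5/2$ such forms by Lemma \ref{sieve}, and at most $81$ lie in any one class by Lemma \ref{box}(b). Therefore
\begin{equation}\label{final}
N_h(X)\ge\frac{n^5}{162}=\frac{1+o(1)}{162\,(21W)^5}\,X^{5/6}.
\end{equation}
Together with Proposition \ref{upper}, this proves \eqref{goal}.
\end{proof}

We close with two remarks. First, the proportion is explicit. By \cite[Theorem 1.6]{BS}, the number of irreducible classes of height less than $X$ is asymptotic to $\frac{44}{135}\zeta(2)X^{5/6}$. Since $\frac{44}{135}\zeta(2)<1$, inequality \eqref{final} shows that our classes have lower density at least $162^{-1}(21W)^{-5}$ among the irreducible ones. Second, if $q$ and $\mathcal P$ are chosen with $m!$ in place of $h$, the same proof gives (i) and (ii) for all of $h=1,\dots,m$ simultaneously. This recovers, for quartic forms ordered by $\mathcal H$, the refinement in \cite{Be}.

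\end{document}
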